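\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\div}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}


\begin{document}

\title[A semilinear proof of localized gluing]{A semilinear proof of
localized gluing with interpolated scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Delay's theorem on the gluing of two nearby
Riemannian metrics with interpolated scalar curvature. We take the
cofactor matrix of the metric as the unknown, which makes the equation
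semilinear. It can then be solved in a space of continuous functions,
without weights, and the solution is automatically smooth. The two
metrics need only be close in $C^2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Since the work of Corvino \cite{Corvino}, it is known that small local
changes in the scalar curvature of a generic metric can be produced by
local changes of the metric (see also \cite{CS}, \cite{CD},
\cite{CEM}). Delay \cite{Delay} used this method to glue two nearby
metrics while interpolating their scalar curvatures. The purpose of
this note is to give a short and self-contained proof of his theorem.

\medskip

We keep the setting of \cite{Delay}. The smooth $n$-dimensional
Riemannian manifold $(M,g)$ may be disconnected, incomplete or non
compact. The open sets $\Omega_1,\Omega_2,\Omega_3$ have smooth
boundary, with $\overline\Omega_1\subset\Omega_2$ and
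$\overline\Omega_2\subset\Omega_3$, and the gluing region
$\Omega=\Omega_2\setminus\overline\Omega_1$ has compact closure. With
the convention $\Delta=\nabla^*\nabla$, the linearization of the scalar
curvature at $g$ and its formal adjoint are
\begin{align*}
P_gh&=\div_g\div_gh+\Delta_g\Tr_gh-\langle\Ric(g),h\rangle_g,\\
P_g^*u&=\Hess_gu+(\Delta_gu)\,g-u\Ric(g).
\end{align*}
Let $\mathcal K$ be the space of smooth solutions of $P_g^*u=0$ on
$\Omega$ (the class of functions is immaterial, see Remark
\ref{rem:kernel}). The metric $g$ is called \emph{non degenerate} on
$\Omega$ when $\mathcal K=\{0\}$.

The statement below is Theorem 1.1 of \cite{Delay}, with the closeness
assumption made explicit.

\begin{theorem}\label{main}
Assume that $g$ is non degenerate on $\Omega$, and fix a smooth function
$\chi$ with $\chi=1$ near $\overline\Omega_1$ and $\chi=0$ near
$M\setminus\Omega_2$. There are constants $\varepsilon,C>0$ with the
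following property. For every smooth metric $\overline g$ on
$\Omega_3\setminus\overline\Omega_1$ with
$\|\overline g-g\|_{C^2(\Omega)}<\varepsilon$, there is a symmetric
covariant two tensor $h\in C^\infty(\Omega_3)$, supported in
$\overline\Omega$, such that
$$
\widetilde g=\chi g+(1-\chi)\overline g+h
$$
is a Riemannian metric and
$$
R(\widetilde g)=\chi R(g)+(1-\chi)R(\overline g).
$$
Moreover $\|h\|_{C^1}\le C\|\overline g-g\|_{C^2(\Omega)}$.
\end{theorem}

The proof in \cite{Delay} assumes closeness in $C^{k+4,\alpha}$ with
$k>n/2$, and refers to \cite{CD} for the analysis. There, as in
\cite{Corvino} and \cite{CEM}, one proves a weighted coercivity estimate
for $P_g^*$, inverts a fourth order operator with weights degenerating
at $\partial\Omega$, and controls the solution by weighted Schauder
estimates.

A more recent and simpler method uses explicit solution operators with
prescribed support, in the spirit of Bogovski\u\i\ \cite{Bog} and
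Oh--Tataru \cite{OT}. It is due to Mao--Tao \cite{MT} and Mao--Oh--Tao
\cite{MOT} near the flat metric, and was carried over to the hyperbolic
metric in \cite{CCN}, \cite{Martinian}. Isett, Mao, Oh and Tao
\cite{IMOT} construct such solution operators for a large class of
linear equations, which includes $P_gh=f$ on a general background. These
works are the closest to ours. In the gluing constructions just cited
the equation is treated as quasilinear. The fixed point argument
therefore needs a gain of two full derivatives together with product
estimates, and smoothness needs a further argument to absorb the top
order terms.

Here we first remove the second derivatives from the nonlinearity, by
taking $(\det\widetilde g/\det g)\,\widetilde g^{-1}$ as the unknown.
Existence then requires only a gain of \emph{one} derivative in the
uniform norm. A single Euclidean convolution, used in charts, provides
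it on any background, since all the errors are compact. Smoothness, up
to and across $\partial\Omega$, is read off from the equation, with no
further smallness and no commutator estimate.

Both ingredients have earlier sources. The change of unknown is the one
behind the Landau--Lifshitz pseudotensor \cite[\S96]{LL}, for a
space-time metric $-dt^2+\widetilde g$; we are not aware of a previous
use of it in gluing. The convolution is a truncated form of the conic
operators of \cite{OT}, \cite{MT}, \cite{MOT}. We prove everything we
need about both.

\section{Gluing on a fixed domain}\label{sec:proof}

This section contains the whole proof of Theorem \ref{main}. We replace
$M$ by $\Omega_3$. We also assume $n\ge2$, since $h=0$ will do when
$n=1$.

\subsection{Spaces}

Let $X$ be the Banach space of continuous functions on $M$ which vanish
outside $\Omega$, with the uniform norm. It contains
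$C_c^\infty(\Omega)$ as a dense subspace. Let $Y$ be the Banach space of
$C^1$ symmetric contravariant two tensors on $M$ which vanish outside
$\Omega$ together with their first derivatives, with the $C^1$ norm. For
a symmetric contravariant two tensor $k$ we set
$$
Dk=\nabla_i\nabla_jk^{ij},
$$
in the sense of distributions, where $\nabla$ is the connection of $g$.

For $s\in\N$ we write $H^s$ for the usual space
$H^s_{\mathrm{loc}}(M)$. These spaces serve only to count derivatives.
We will use Moser's classical composition lemma
\cite[Chapter 13, Proposition 3.9]{Taylor}: if $\Psi$ is smooth on
$\R^N$ and $\Psi(0)=0$, then $v\mapsto\Psi(v)$ sends bounded subsets of
$(H^s\cap L^\infty)(\R^n,\R^N)$ to bounded subsets of $H^s(\R^n)$.
Cutting off near a point, and counting the coordinates among the
components of $v$, we obtain
\begin{equation}\label{moser}
v\in C^0\cap H^s\quad\Longrightarrow\quad\Psi(x,v(x))\in H^s
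\end{equation}
whenever $\Psi$ is smooth near the graph of $v$.

\subsection{The gluing}

Three propositions prepare the proof. The first makes the equation
semilinear, the second inverts its principal part up to a compact error,
and the third brings in the non degeneracy.

To a metric $G$ we associate the function and the contravariant tensor
$$
J(G)=\frac{\det G}{\det g},\qquad \gamma(G)=J(G)\,G^{-1}.
$$
In a $g$-orthonormal frame, $\gamma=\gamma(G)$ is the cofactor matrix of
$G$, and $G=(\det\gamma)^{1/(n-1)}\gamma^{-1}$. Thus every positive
definite $\gamma$ comes from a unique $G$, which depends smoothly and
pointwise on $\gamma$.

\begin{proposition}\label{semilinear}
There is a smooth function $F(x,\gamma,\nabla\gamma,\rho)$, defined for
positive definite $\gamma$, such that for every smooth metric $G$ and
every function $\rho$,
\begin{equation}\label{identity}
J(G)\,\big(\rho-R(G)\big)=D\gamma+F(x,\gamma,\nabla\gamma,\rho),
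\qquad\gamma=\gamma(G).
\end{equation}
\end{proposition}

\begin{proof}
In a chart, write $\simeq$ for equality modulo a smooth function of
$(x,G,\partial G)$. The coordinate formula for the scalar curvature
gives
$$
R(G)\simeq(G^{ip}G^{jq}-G^{ij}G^{pq})\,\partial_i\partial_jG_{pq}.
$$
By the rules for differentiating a determinant and an inverse, a
variation $\dot G$ of $G$ produces the variation
$$
\dot\gamma^{ij}=J(G)\,(G^{ij}G^{pq}-G^{ip}G^{jq})\,\dot G_{pq}.
$$
Hence $D\gamma\simeq\partial_i\partial_j\gamma^{ij}\simeq-J(G)R(G)$. So
the scalar $J(G)R(G)+D\gamma$ is a smooth function of the $1$-jet of
$G$, or equivalently of $(x,\gamma,\nabla\gamma)$. Subtracting it from
$J(G)\rho$ gives $F$.
\end{proof}

We abbreviate the last term of \eqref{identity} by $F[\gamma,\rho]$. Let
$B$ be the linearization of $\gamma\mapsto F[\gamma,R(g)]$ at $g^{-1}$.
It is a first order operator with smooth coefficients, so it is bounded
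from $Y$ to $X$. Set $L=D+B$. Differentiating \eqref{identity} at $G=g$,
with $\rho=R(g)$ fixed, we get
\begin{equation}\label{LP}
Lk=-P_gh\qquad\text{for }\ k^{ij}=(\Tr_gh)\,g^{ij}-h^{ij}.
\end{equation}

\begin{proposition}\label{parametrix}
There are compact linear operators $S:X\to Y$ and $A:X\to X$ such that,
for all $f\in X$ and $s\in\N$,
\begin{gather}
DSf=f+Af,\label{DS}\\
f\in H^s\quad\Longrightarrow\quad Sf\in H^{s+2}\ \text{ and }\
Af\in H^{s+1}.\label{gain}
\end{gather}
\end{proposition}

\begin{proof}
We begin in $\R^n$. Fix $\theta\in C_c^\infty(\{z^n>0\})$ with
$\int\theta=1$. Put $\theta^{ij}(z)=z^iz^j\theta(z)$ and
$\theta^{ij}_t(z)=t^{-n}\theta^{ij}(z/t)$. For $f$ continuous and
supported in a fixed compact set, define
$$
(Tf)^{ij}=\int_0^1t\;\theta_t^{ij}*f\;dt .
$$
Then $Tf$ is also supported in a fixed compact set, and it vanishes on
$\{x^n\le0\}$ if $f$ does.

Since $\|\theta^{ij}_t\|_{L^1}$ and $t\|\partial\theta^{ij}_t\|_{L^1}$
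do not depend on $t$, the integrand has $C^1$ norm at most
$C\|f\|_{C^0}$. So $T$ is the limit as $\tau\to0$, in the operator norm
from $C^0$ to $C^1$, of the integrals over $[\tau,1]$. These are
convolutions with $C_c^\infty$ kernels, hence compact by Ascoli's
theorem. Therefore $T:C^0\to C^1$ is compact.

On the Fourier side, $T$ is the multiplication by
$$
m^{ij}(\xi)=-\int_0^1t\,(\partial_i\partial_j\widehat\theta)(t\xi)\,dt .
$$
This function is bounded, and
$|m^{ij}(\xi)|\le C\int_0^\infty t(1+t|\xi|)^{-3}dt=C'|\xi|^{-2}$. By
Plancherel's theorem, $T$ sends $H^s(\R^n)$ to $H^{s+2}(\R^n)$. An
integration by parts gives
$$
-\xi_i\xi_jm^{ij}(\xi)
=\int_0^1t\,\frac{d^2}{dt^2}\big[\widehat\theta(t\xi)\big]\,dt
=1-\widehat\theta(\xi)+\xi_i\,\partial_i\widehat\theta(\xi),
$$
which means that
\begin{equation}\label{flat}
\partial_i\partial_j(Tf)^{ij}=f+\sigma*f,\qquad
\sigma=-\theta-\partial_i(z^i\theta)\in C_c^\infty(\{z^n>0\}).
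\end{equation}

Now cover $\overline\Omega$ by finitely many charts $U_a\approx\R^n$ in
which $\Omega\cap U_a$ is either $\R^n$ or $\{x^n>0\}$. Choose
$\zeta_a\in C_c^\infty(U_a)$ with $\sum_a\zeta_a^2=1$ on
$\overline\Omega$. In the chart $U_a$ we have
$$
D(\zeta_ak)=\zeta_a\,\partial_i\partial_jk^{ij}+Z_ak,
$$
where $Z_a$ is a first order operator with coefficients in
$C_c^\infty(U_a)$. Computing each term in its own chart and extending it
by zero, we set
$$
Sf=\sum_a\zeta_a\,T(\zeta_af),\qquad
Af=\sum_a\Big(\zeta_a\big(\sigma*(\zeta_af)\big)+Z_aT(\zeta_af)\Big).
$$
Because $\theta$ and $\sigma$ are supported in $\{z^n>0\}$, we have
$Sf\in Y$ and $Af\in X$. Equation \eqref{DS} follows from \eqref{flat}.
Compactness and \eqref{gain} follow from the properties of $T$ and the
smoothness of $\sigma$.
\end{proof}

\begin{proposition}\label{iso}
If $g$ is non degenerate on $\Omega$, then $S$ and $A$ in Proposition
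\ref{parametrix} can be chosen so that $LS=I+A+BS$ is an isomorphism of
$X$.
\end{proposition}

\begin{proof}
We first check that the functions $Lw$, for tensors
$w\in C_c^\infty(\Omega)$, are dense in $X$. Suppose that $u\in X^*$
annihilates them. By \eqref{LP}, $P_g^*u=0$ on $\Omega$ in the sense of
distributions. The trace of this equation is
\begin{equation}\label{trace}
(n-1)\Delta_gu=R(g)\,u,
\end{equation}
so $u$ is smooth on $\Omega$ by interior elliptic regularity. By non
degeneracy, $u$ vanishes on $C_c^\infty(\Omega)$, hence on $X$. The
Hahn--Banach theorem gives the density.

Take $S$ and $A$ from Proposition \ref{parametrix}. As $A+BS$ is
compact, the range of $LS$ is closed and has finite codimension
$d=\dim\ker LS$. By density, it has a complement with a basis
$Lw_1,\dots,Lw_d$, where $w_l\in C_c^\infty(\Omega)$. Choose
$\lambda_1,\dots,\lambda_d\in X^*$ which separate the points of
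$\ker LS$, and set
$$
S'f=Sf+\sum_l\lambda_l(f)\,w_l,\qquad
A'f=Af+\sum_l\lambda_l(f)\,Dw_l .
$$
These operators are still compact and satisfy \eqref{DS} and
\eqref{gain}. If $LS'f=0$, then $LSf=0$ and all the $\lambda_l(f)$
vanish, so $f=0$. By the Fredholm alternative, $LS'$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $S$ and $A$ be as in Proposition \ref{iso}, and suppose that
$\delta=\|\overline g-g\|_{C^2(\Omega)}$ is small. Set
$$
g_\chi=\chi g+(1-\chi)\overline g,\qquad
R_\chi=\chi R(g)+(1-\chi)R(\overline g).
$$
Then $g_\chi$ is a smooth metric on $M$, and $R(g_\chi)=R_\chi$ outside
$\Omega$. With $\gamma_\chi=\gamma(g_\chi)$, the smooth function
$$
e_\chi=J(g_\chi)\big(R_\chi-R(g_\chi)\big)
=D\gamma_\chi+F[\gamma_\chi,R_\chi]
$$
therefore belongs to $X$, and
\begin{equation}\label{small}
\|\gamma_\chi-g^{-1}\|_{C^1(\overline\Omega)}
+\|R_\chi-R(g)\|_{C^0(\overline\Omega)}+\|e_\chi\|_X\le C\delta .
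\end{equation}
We look for $\widetilde g$ such that
$\gamma(\widetilde g)=\gamma_\chi+Sf$, with $f\in X$. By
\eqref{identity} and \eqref{DS}, the equation $R(\widetilde g)=R_\chi$
reads
\begin{equation}\label{equation}
f+Af+F[\gamma_\chi+Sf,R_\chi]-F[\gamma_\chi,R_\chi]+e_\chi=0 .
\end{equation}

\emph{Existence.} For $(f,\gamma,\rho,e)$ near the point
$p=(0,g^{-1},R(g),0)$ of
$X\times C^1(\overline\Omega)\times C^0(\overline\Omega)\times X$, let
$$
\Phi(f,\gamma,\rho,e)=f+Af+F[\gamma+Sf,\rho]-F[\gamma,\rho]+e .
$$
This continuous function on $\overline\Omega$ vanishes on
$\partial\Omega$, because $f$, $Af$, $e$, $Sf$ and $\nabla Sf$ do.
Extended by zero, it lies in $X$. The map $\Phi$ is $C^1$, since
composition with a smooth function is $C^1$ for the uniform norm. We
have $\Phi(p)=0$, and $\partial_f\Phi(p)=I+A+BS$ is an isomorphism. For
$\delta$ small, the implicit function theorem and \eqref{small} give
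$f\in X$, with $\|f\|_X\le C\delta$, such that $\gamma_\chi+Sf$ is
positive definite and \eqref{equation} holds on $\Omega$. Outside
$\Omega$, \eqref{equation} holds trivially, so it holds on all of $M$.

\emph{Smoothness.} Being continuous, $f$ is in $H^0$. Assume that
$f\in H^s$. By \eqref{gain}, $Af\in H^{s+1}$, and $Sf$ and $\nabla Sf$
lie in $C^0\cap H^{s+1}$. Then $F[\gamma_\chi+Sf,R_\chi]\in H^{s+1}$ by
\eqref{moser}, and \eqref{equation} shows that $f\in H^{s+1}$. By
induction, $f$ and $Sf$ are smooth on $M$.

The metric $\widetilde g$ defined by
$\gamma(\widetilde g)=\gamma_\chi+Sf$ is thus smooth, and
$R(\widetilde g)=R_\chi$. The tensor $h=\widetilde g-g_\chi$ vanishes
wherever $Sf$ does, in particular outside $\Omega$. Finally,
$\|h\|_{C^1}\le C\|Sf\|_Y\le C'\delta$.
\end{proof}

\subsection{Remarks on the hypotheses}

\begin{remark}\label{rem:kernel}
Every $u\in\mathcal K$ extends smoothly to $\overline\Omega$, by the
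following argument from \cite{Corvino}. By \eqref{trace},
$$
\Hess_gu=u\Big(\Ric(g)-\frac{R(g)}{n-1}\,g\Big).
$$
Along the geodesics normal to $\partial\Omega$, this is a linear second
order ODE for $u$, with coefficients smooth up to the boundary. Solving
it from a parallel hypersurface inside $\Omega$ gives the extension. Non
degeneracy therefore has the same meaning in every class of functions
between $C^\infty(\overline\Omega)$ and the distributions on $\Omega$,
including the weighted spaces of \cite{Delay}.
\end{remark}

\begin{remark}
The proof applies unchanged if $(g_\chi,R_\chi)$ is replaced by any
smooth metric $g'$ and smooth function $\rho$ such that $R(g')=\rho$
outside $\Omega$ and $(g',\rho)$ is close to $(g,R(g))$ in
$C^2(\overline\Omega)\times C^0(\overline\Omega)$. Taking $g'=g$ gives
a smooth version of Corvino's local deformation theorem
\cite[Theorem 1]{Corvino}, in which the change of scalar curvature need
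only be uniformly small.
\end{remark}

\begin{remark}
If $\overline g$ tends to $g$ uniformly on $\Omega$ with all its
derivatives, then $h$ tends to zero with all its derivatives. Indeed,
each step of the induction above preserves boundedness, so $Sf$ stays
bounded in every $H^s$. Since $Sf$ tends to zero uniformly, the claim
follows by interpolation.
\end{remark}

\end{document}
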